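\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Separable elements and splittings of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{splitting} of a Coxeter group $W$ is a pair of subsets $(X,Y)$ for which multiplication $X\times Y\to W$ is bijective and adds lengths. For every Coxeter group, finite or infinite, we classify the splittings into two weak order ideals of which at least one is finite. The finite factor is always the interval below a \emph{separable} element of a finite standard parabolic subgroup, and the other factor is its generalized quotient. This solves the problem of Bj\"orner and Wachs for finite order ideals in all Coxeter groups; Gaetz and Gao had solved it for symmetric groups, and for intervals in finite Weyl groups. The statement fails if the factors are allowed to be both infinite, or not to be ideals.

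The proof is uniform, and uses neither the classification of finite Coxeter groups nor a computer. As consequences, we determine the equality cases of Sidorenko's inequality in every Coxeter group, and show that in an irreducible affine Weyl group the finite factors are indexed by the faces of a graph associahedron.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{separable} permutations are those containing neither of the patterns 2413 and 3142. Wei \cite{Wei} found that each of them yields a factorization of the length generating function of the symmetric group. Gaetz and Gao \cite{GG1} defined separable elements of finite Weyl groups and extended Wei's theorem to them.

Behind these identities lie factorizations of the group itself. For a subset $U$ of a Coxeter group $W$, the \emph{generalized quotient} of Bj\"orner and Wachs \cite{BW} is
\[
W/U=\{x\in W \mid \ell(xy)=\ell(x)+\ell(y)\text{ for all }y\in U\}.
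\]
Two subsets $X,Y\subseteq W$ form a \emph{splitting} if every $w\in W$ equals $xy$ for exactly one pair $(x,y)\in X\times Y$, and $\ell(w)=\ell(x)+\ell(y)$ for this pair. The model is the parabolic decomposition $(W^J,W_J)$. In 1988 Bj\"orner and Wachs asked which generalized quotients split the symmetric group.

Gaetz and Gao \cite{GG2} answered this question: every splitting of $S_n$ has the form $(W/[e,u]_R,[e,u]_R)$ with $u$ separable. They conjectured that in any finite Weyl group such a pair is a splitting only if $u$ is separable. Liu and Yu \cite{LY} proved this in type $B$. Gaetz and Gao \cite{GG3} recently completed the proof, with an argument for types $D$ and $E$ and a computation for the remaining exceptional types. They also showed that $W/[e,u]_R\times[e,u]_R\to W$ is surjective in \emph{every} Coxeter group, but their criterion for bijectivity covers only finite Weyl groups. Here we obtain the classification in every Coxeter group. We do not assume that one factor is an interval, or that the other is a generalized quotient.

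Section \ref{sec:background} collects standard facts about roots and the weak order. Section \ref{sec:separable} extends the definition of separable elements to all Coxeter groups.

Section \ref{sec:splittings} states the main results. Theorem \ref{thm:main} classifies the splittings into two order ideals, one of them finite. It rests on Theorem \ref{thm:witness}, which says that $u$ is non-separable exactly when $zu$ is a reduced product for some prefix $z\neq e$ of $u$. We do not classify splittings with two infinite factors, or with a factor that is not an ideal. Section \ref{sec:other} shows that new examples appear in both situations.

In Section \ref{sec:nested} we index the splittings by nested sets and compute their length generating functions. Section \ref{sec:proof} is devoted to the proof of Theorem \ref{thm:witness}.

\section{Background and definitions}\label{sec:background}

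Our general reference is \cite{BB}. Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $\ell$ and Coxeter diagram $\Gamma$. We regard the elements of $S$ as the vertices of $\Gamma$, and subsets of $S$ as induced subgraphs. We abbreviate $J\setminus\{s\}$ to $J-s$ and $J\cup\{s\}$ to $J\cup s$. A subset $J$ is \emph{spherical} if the standard parabolic subgroup $W_J$ is finite. A connected spherical subset is a tree.

A product $xy$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$. In that case $x$ is a \emph{prefix} of $xy$ and $y$ is a \emph{suffix}, and we write $x\leq_R xy$ and $y\leq_L xy$ for the right and left weak orders. A \emph{right order ideal} is a set closed under taking prefixes, and a \emph{left order ideal} is a set closed under taking suffixes. Bruhat order is denoted $\leq_B$.

Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$ and symmetric bilinear form
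\[
\ip{\alpha_s}{\alpha_s}=2,\qquad \ip{\alpha_s}{\alpha_t}=-c_{st},\quad\text{where } c_{st}=2\cos(\pi/m_{st})\text{ for }s\neq t.
\]
Thus $c_{st}\geq1$ if $s$ and $t$ are adjacent, and $c_{st}=0$ otherwise. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, and $\Phi_J$ that of $W_J$. The reflection in a root $\beta$ is $t_\beta v=v-\ip{v}{\beta}\beta$. A root \emph{contains} $s$ if its coefficient of $\alpha_s$ is nonzero. The set of such $s$ is its \emph{support}, and is connected.

For each nonempty connected $I\subseteq S$ we fix a positive root $\beta_I$ with support $I$ whose nonzero coefficients are all at least $1$. To obtain one, start from a simple root in $I$ and repeatedly apply a simple reflection in $I$ that lies outside the current support and is adjacent to it.

The \emph{inversion set} of $w$ is $N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\in\Phi^-\}$. A positive root $\beta$ lies in $N(w)$ exactly when $\ell(t_\beta w)<\ell(w)$.

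\begin{prop}\label{prop:standard}
The following hold in any Coxeter group.
\begin{enumerate}
\item We have $v\leq_R w$ if and only if $N(v)\subseteq N(w)$. The product $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$, and then $N(xy)=N(x)\sqcup xN(y)$.
\item Let ${}^KW$ be the set of elements with no left descent in $K\subseteq S$. Then $(W_K,{}^KW)$ is a splitting, and $N(w'w'')\cap\Phi_K=N(w')$ for $w'\in W_K$ and $w''\in{}^KW$.
\item Write a positive root as $\beta=r_0\cdots r_{k-1}\alpha_{r_k}$ with $r_i\in S$ and $k$ as small as possible; we call $r_0\cdots r_k$ a \emph{minimal word} for $\beta$. This word is reduced, and the support of $\beta$ is $\{r_0,\ldots,r_k\}$. If $k\geq1$, then $r_0\beta=\beta-c\alpha_{r_0}$ with $c>0$, and $r_1\cdots r_k$ is a minimal word for $r_0\beta$ \textup{(see \cite[Lemma 4.6.2]{BB})}.
\item If $\beta,\beta'\in\Phi^+$ and $\ip{\beta}{\beta'}\leq-2$, then infinitely many roots are nonnegative linear combinations of $\beta$ and $\beta'$ \textup{(see \cite[Section 4.5]{BB})}.
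\item If $I$ is connected, $p\in I$, and only finitely many roots of $\Phi_I$ contain $p$, then $I$ is spherical \textup{(Deodhar \cite[Proposition 4.2]{Deo})}.
\end{enumerate}
\end{prop}

We also need a description of the prefixes of an element whose first letter does not occur again.

\begin{lem}\label{lem:prefix}
Let $a\in S$, $d\in W_{S-a}$ and $x\leq_R ad$. Then either $x=av$ with $v\leq_R d$, or else $x\leq_R d$ and every letter of $x$ commutes with $a$.
\end{lem}

\begin{proof}
We use induction on $\ell(x)$; the case $x=e$ is trivial. Let $s$ be a left descent of $x$. If $s=a$, the first alternative holds. Otherwise $\alpha_s\in N(ad)=\{\alpha_a\}\sqcup aN(d)$ gives $a\alpha_s\in N(d)$, so $a\alpha_s$ does not contain $a$. Hence $s$ commutes with $a$ and is a left descent of $d$. Now apply the inductive hypothesis to $sx\leq_R a(sd)$.
\end{proof}

\section{Separable elements of Coxeter groups}\label{sec:separable}

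In an infinite group the complement of an inversion set is not an inversion set. The following notion restores the symmetry between the two.

A \emph{coloring} is a linear functional $\theta$ on $V$ that vanishes on no root. A positive root $\beta$ is \emph{blue} if $\theta(\beta)<0$ and \emph{red} if $\theta(\beta)>0$. A vertex $s$ has the color of $\alpha_s$. Put
\begin{align*}
X_\theta&=\{x\in W\mid \text{every root in }N(x^{-1})\text{ is red}\},\\
Y_\theta&=\{y\in W\mid \text{every root in }N(y)\text{ is blue}\}.
\end{align*}
These are a left and a right order ideal, and $xy$ is reduced for all $x\in X_\theta$ and $y\in Y_\theta$. Replacing $\theta$ by $-\theta$ exchanges the colors and replaces $(X_\theta,Y_\theta)$ by $(Y_\theta^{-1},X_\theta^{-1})$. Restricting $\theta$ gives a coloring of $W_J$, whose associated pair is $(X_\theta\cap W_J,Y_\theta\cap W_J)$.

For $u\in W$, let $\theta_u(v)$ be the sum of the coefficients of $u^{-1}v$. The blue roots of $\theta_u$ are those of $N(u)$, so
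\[
Y_{\theta_u}=[e,u]_R,\qquad X_{\theta_u}=W/\{u\}=W/[e,u]_R.
\]

\begin{lem}\label{lem:finite}
If the set $B$ of blue roots of a coloring $\theta$ is finite, then $B=N(u)$ for some $u\in W$.
\end{lem}

\begin{proof}
If $B\neq\emptyset$, then by linearity $B$ contains a simple root $\alpha_s$. The coloring $\theta\circ s$ has blue set $s(B\setminus\{\alpha_s\})$. By induction on $|B|$ this is $N(u')$ for some $u'$, and then $B=N(su')$.
\end{proof}

\begin{defin}\label{def:separable}
A vertex $p\in I$ is a \emph{pivot} of $I\subseteq S$ if all roots of $\Phi_I^+$ containing $p$ have the same color. A coloring is \emph{separable} if every nonempty connected subset of $S$ has a pivot. An element $u$ is \emph{separable} if $\theta_u$ is.
\end{defin}

A pivot of $I$ is a pivot of every subset of $I$ that contains it. So when $\Gamma$ is connected, a coloring is separable exactly when $S$ has a pivot $p$ and the restriction to $W_{S-p}$ is separable. For finite Weyl groups this is the recursive definition of \cite{GG1} applied to $u^{-1}$, and that class is closed under inversion \cite{GG2}. Separable elements of all finite Coxeter groups are also considered by Adenbaum and Grinberg \cite{AG}.

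The next proposition extends \cite[Theorem 3]{GG2}, by a similar induction.

\begin{prop}\label{prop:if}
If $\theta$ is separable, then $(X_\theta,Y_\theta)$ is a splitting of $W$.
\end{prop}

\begin{proof}
We use induction on $|S|$. Everything factors over the components of $\Gamma$, so we may assume that $\Gamma$ is connected. After exchanging colors if necessary, $S$ has a blue pivot $p$. Let $K=S-p$. All positive roots outside $\Phi_K$ are blue, so Proposition \ref{prop:standard}(2) gives
\[
X_\theta\subseteq W_K,\qquad Y_\theta=(Y_\theta\cap W_K)\cdot{}^KW.
\]
By induction $(X_\theta,Y_\theta\cap W_K)$ is a splitting of $W_K$. Since $(W_K,{}^KW)$ is a splitting of $W$, the result follows.
\end{proof}

\section{Generalized quotients and splittings of Coxeter groups}\label{sec:splittings}

Bj\"orner and Wachs defined generalized quotients in all Coxeter groups, and their question makes sense in that generality.

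\begin{prob}[Bj\"orner and Wachs \cite{BW}, for $W=S_n$]\label{prob:BW}
For which $U\subseteq W$ is $(W/U,U)$ a splitting?
\end{prob}

Our main result is the following. The case of a finite left factor is obtained from it by taking inverses.

\begin{thm}\label{thm:main}
Let $W$ be any Coxeter group, $X$ a left order ideal, and $Y$ a finite right order ideal. Then $(X,Y)$ is a splitting of $W$ if and only if
\[
Y=[e,u]_R\quad\text{and}\quad X=W/Y
\]
for a separable element $u$. In that case $Y$ lies in a finite standard parabolic subgroup.
\end{thm}

Every generalized quotient is a left order ideal, so Theorem \ref{thm:main} solves Problem \ref{prob:BW} for all finite right order ideals $U$. We deduce it from the next theorem, which is proved in Section \ref{sec:proof}. For finite Weyl groups Theorem \ref{thm:witness} is \cite[Corollary 1.5]{GG3}; our proof does not use that case.

\begin{thm}\label{thm:witness}
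An element $u$ of a Coxeter group is non-separable if and only if there is some $z\neq e$ such that $z\leq_R u$ and $zu$ is reduced.
\end{thm}

The deduction requires one lemma. It is a variant of \cite[Lemma 4.1]{GG3} and is proved by the same induction, but it concludes with a Bruhat relation in place of a bound on lengths.

\begin{lem}\label{lem:overlap}
Let $w=xy=x'y'$, with both products reduced. If $e$ is the only element that is both a suffix of $x$ and a prefix of $y'$, then $y'\leq_B y$.
\end{lem}

\begin{proof}
We use induction on $\ell(y)$. If $y=e$, then $y'$ is a suffix of $x$, so $y'=e$. Otherwise let $s$ be a right descent of $y$, so that $ws=x(ys)$ is reduced.

If $s$ is a right descent of $y'$, then $ws=x'(y's)$ is reduced and $y's\leq_R y'$. By induction $y's\leq_B ys$, and so $y'\leq_B y$. If $s$ is not a right descent of $y'$, the exchange condition deletes a letter of $x'$, giving a reduced product $ws=x''y'$. By induction $y'\leq_B ys\leq_B y$.
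\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:if}. For the other, let $(X,Y)$ be a splitting. Both ideals contain $e$, so uniqueness of factorization gives $X\cap Y=\{e\}$.

Choose $u\in Y$ of maximal length. Certainly $X\subseteq W/\{u\}$. Conversely, let $x'u$ be reduced, and write $x'u=xy$ with $x\in X$ and $y\in Y$. A suffix of $x$ that is a prefix of $u$ lies in $X\cap Y$, so Lemma \ref{lem:overlap} gives $u\leq_B y$. By maximality $y=u$, and hence $x'=x\in X$. Therefore $X=W/\{u\}$.

Since $[e,u]_R\subseteq Y$ meets $X$ only in $e$, Theorem \ref{thm:witness} shows that $u$ is separable. Then $(X,[e,u]_R)$ is already a splitting by Proposition \ref{prop:if}, which forces $Y=[e,u]_R$. The last assertion is part of Proposition \ref{prop:nested} below.
\end{proof}

\subsection{Equality in Sidorenko's inequality}

For $Z\subseteq W$ write $Z(q)=\sum_{z\in Z}q^{\ell(z)}$. Gaetz and Gao \cite[Theorem 1.3]{GG3} proved that multiplication $W/U\times U\to W$ is surjective for $U=[e,u]_R$ in any Coxeter group. Consequently
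\begin{equation}\label{eq:sidorenko}
(W/U)(q)\cdot U(q)\geq W(q)
\end{equation}
coefficientwise. For $W=S_n$ and $q=1$ this is Sidorenko's inequality \cite{Sid} for the linear extensions of a two-dimensional poset and its complement. A surjective, length-additive map gives equality in (\ref{eq:sidorenko}) exactly when it is bijective, so Theorem \ref{thm:main} settles the equality case.

\begin{cor}
In any Coxeter group, equality holds in \textup{(\ref{eq:sidorenko})} if and only if $u$ is separable. In particular, it fails whenever $u$ lies in no finite standard parabolic subgroup.
\end{cor}

\subsection{Other splittings of infinite groups}\label{sec:other}

The following examples show that the hypotheses of Theorem \ref{thm:main} are needed.

\begin{example}
In the infinite dihedral group generated by $s$ and $t$, the sets
\[
X=\{e,t\}\cdot\{(stst)^k\mid k\geq0\},\qquad Y=[e,sts]_R
\]
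form a splitting. Here $Y$ is a finite right order ideal and $sts$ is not separable, but $X$ is not a left order ideal. Similarly, \cite{GG2} reports a splitting $(W/U,U)$ of type $F_4$ in which $U$ is not an interval. By Theorem \ref{thm:main}, this $U$ is not an order ideal.
\end{example}

\begin{example}
This example adapts Spitzer's factorization of a free monoid (see \cite[Chapter 5]{Lo}). Suppose that $m_{st}=\infty$ for all $s\neq t$, so that reduced words are unique. Give the generators real weights that are linearly independent over $\mathbb{Q}$, and extend the weight additively to words. Let $X$ consist of the elements whose nonempty suffixes all have positive weight, and $Y$ of those whose nonempty prefixes all have negative weight.

All products $xy$ are reduced, because the last letter of $x$ and the first letter of $y$ have weights of opposite signs. Every $w$ factors uniquely, by cutting after its prefix of greatest weight. So $(X,Y)$ is a splitting into two order ideals. For three generators $r,s,t$ of weights $1,-\lambda,-\mu$ with $0<\lambda<1$ and $\mu>0$, the set of words $(st)^m(rs)^n$ lying in $Y$ determines the ratio $(\lambda+\mu)/(1-\lambda)$. There are therefore uncountably many such splittings.
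\end{example}

We expect that nothing of this kind happens for pairs that come from a coloring. Theorem \ref{thm:witness} proves the following when one of the two color classes is finite.

\begin{conj}
A coloring $\theta$ with $X_\theta\cap Y_\theta=\{e\}$ is separable.
\end{conj}

\section{Product formulas and graph associahedra}\label{sec:nested}

A \emph{nested set} on $\Gamma$ is a collection $\mc{N}$ of nonempty connected subsets of $S$, any two of which are either comparable by inclusion, or disjoint and joined by no edge. We call $\mc N$ \emph{spherical} if all of its members are. Let $\mc{N}_{even}$ and $\mc{N}_{odd}$ consist of the members that are properly contained in an even, respectively odd, number of other members. Write $w_0(J)$ for the longest element of a finite $W_J$. The next result extends the description given in \cite{GG2} for finite Weyl groups.

\begin{prop}\label{prop:nested}
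The map $\mc N\mapsto u=\prod_{J\in\mc N}w_0(J)$, with each set placed to the left of those containing it, is a bijection from spherical nested sets to separable elements. In particular, every separable element lies in a finite standard parabolic subgroup. For $U=[e,u]_R$ we have
\[
U(q)=\frac{\prod_{J\in\mc N_{even}}W_J(q)}{\prod_{J\in\mc N_{odd}}W_J(q)},\qquad (W/U)(q)=\frac{W(q)}{U(q)}.
\]
\end{prop}

\begin{proof}
Write any $u\in W$ as a commuting product of elements $u_I\in W_I$, where $I$ runs over the components of the set of letters occurring in $u$. A vertex not occurring in $u$ is a red pivot of every set containing it. So $u$ is separable if and only if each $u_I$ is separable in $W_I$.

Suppose this is so. Each vertex of $I$ is contained in a root of $N(u_I)$, so a pivot $p$ of $I$ is blue. By Proposition \ref{prop:standard}(5), $I$ is spherical. The element $u'=u_Iw_0(I)$ has inversion set $\Phi_I^+\setminus N(u_I)$, so it is separable and lies in $W_{I-p}$. Conversely, let $I$ be connected and spherical, and let $u'$ be a separable element of a proper standard parabolic subgroup of $W_I$. Then $u'w_0(I)$ is separable, and it involves every letter of $I$ because $\beta_I$ is one of its inversions.

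Spherical nested sets obey the same recursion. Their maximal members $I$ are disjoint and pairwise non-adjacent, and the members properly contained in $I$ form an arbitrary nested set whose union is a proper subset of $I$. The bijection follows by induction.

Finally, $W_I/[e,u_I]_R$ consists of the inverses of the elements of $[e,u']_R$. Proposition \ref{prop:if} therefore gives $[e,u_I]_R(q)=W_I(q)/[e,u']_R(q)$, and the first formula follows by induction. The second is Proposition \ref{prop:if} applied to $W$.
\end{proof}

\begin{example}
In an irreducible affine Weyl group the spherical subsets of $S$ are the proper ones. Nested sets of proper subsets index the nonempty faces of the graph associahedron of $\Gamma$ \cite{CD}, so these faces index the splittings in Theorem \ref{thm:main}. For the affine symmetric group this polytope is the cyclohedron. In type $\widetilde A_2$ it is a hexagon, whose $13$ faces correspond to the identity, the three generators, the six products $st$, and the three elements $sts$.
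\end{example}

\section{Proof of Theorem \ref{thm:witness}}\label{sec:proof}

Call a coloring $\theta$ \emph{critical} if
\begin{itemize}
\item $\Gamma$ is connected and $S$ has no pivot,
\item every nonempty proper connected subset of $S$ has a pivot, and
\item $X_\theta\cap Y_\theta=\{e\}$.
\end{itemize}
These conditions are unchanged when the colors are exchanged. Our task is to show that no critical coloring has finitely many blue roots. From now on we write $X=X_\theta$ and $Y=Y_\theta$.

A \emph{tube} is a nonempty proper connected subset of $S$. Under a critical coloring, all pivots of a tube $I$ and all positive roots with support exactly $I$ have the same color, which we call the color of $I$. We will use two immediate consequences.
\begin{itemize}
\item[(T1)] A connected subset of a tube $I$ that contains a pivot of $I$ has the color of $I$.
\item[(T2)] A tube that is a union of blue tubes is blue, and likewise for red.
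\end{itemize}
For (T2), note that a pivot of the union lies in one of the smaller tubes, and apply (T1).

\subsection{Every vertex lies in tubes of both colors}

In types $D$ and $E$, Gaetz and Gao \cite[Section 5.2]{GG3} take a lowest root that contains a given vertex and has the opposite color. They show that it either produces a nonidentity element of $X\cap Y$ or is supported on a path. Lemmas \ref{lem:path} and \ref{lem:tubes} carry this idea over to arbitrary Coxeter groups.

\begin{lem}\label{lem:path}
Let $\theta$ be any coloring and $A$ a set of blue vertices. Let $\beta$ be a red root whose support meets $A$, with minimal word $r_0\cdots r_k$.
\begin{enumerate}
\item There are $a\in A$ and $w\in W_{S\setminus A}$ such that $w\alpha_a$ is red and $\ell(w)\leq k$.
\item Suppose that no such pair has $\ell(w)<k$, and that all left descents of $r_0\cdots r_k$ lie in $A$. Then $r_1,\ldots,r_k\notin A$, and $r_0,\ldots,r_k$ is an induced path in $\Gamma$.
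\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$, for all Coxeter systems and colorings at once. Since $A$ is blue, $k\geq1$. Put $t=r_0$ and $\gamma=t\beta=\beta-c\alpha_t$, where $c>0$. The root $\gamma$ has minimal word $r_1\cdots r_k$ and is red for the coloring $\theta'=\theta\circ t$.

Suppose first that $t\notin A$, so that the hypothesis of (2) does not hold. If $t\alpha_a$ is red for some $a\in A$, take $w=t$. Otherwise $A$ is blue for $\theta'$, and the support of $\gamma$ meets $A$. Induction gives $a\in A$ and $w'\in W_{S\setminus A}$ with $\theta'(w'\alpha_a)>0$ and $\ell(w')\leq k-1$. Take $w=tw'$.

Now suppose that $t\in A$. Then $\theta(\gamma)=\theta(\beta)-c\,\theta(\alpha_t)>0$. If the support of $\gamma$ meets $A$, induction gives a pair with $\ell(w)<k$, and we are done. So assume that $r_1,\ldots,r_k\notin A$. Let $A'$ be the set of neighbors of $t$ in $S\setminus A$. Since $c>0$, the support of $\gamma$ meets $A'$. There are
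\[
n\in A',\quad w'\in W_{S\setminus(A\cup A')}\quad\text{with}\quad \theta'(w'\alpha_n)>0,\quad\ell(w')\leq k-1.
\]
Indeed, we take $w'=e$ if some $n\in A'$ is red for $\theta'$, and otherwise we apply induction to $\theta'$, $A'$ and $\gamma$ in $W_{S\setminus A}$.

Any such $w'$ commutes with $t$ and fixes $\alpha_t$. Hence $\theta(w'\alpha_n)+c_{tn}\theta(\alpha_t)>0$, and
\[
\theta(w'n\alpha_t)=\theta(\alpha_t)+c_{tn}\theta(w'\alpha_n)>(1-c_{tn}^2)\,\theta(\alpha_t)\geq0.
\]
So $a=t$ and $w=w'n$ prove (1).

Under the hypotheses of (2), no such $w'$ has length less than $k-1$. Also every left descent of $r_1\cdots r_k$ lies in $A'$, since one commuting with $t$ would be a left descent of $r_0\cdots r_k$ outside $A$. In particular $r_1\in A'$, which settles the case $k=1$. If $k\geq2$, then $w'=e$ is impossible, so $A'$ is blue for $\theta'$. By induction $r_2,\ldots,r_k\notin A'$ and $r_1,\ldots,r_k$ is an induced path. This proves (2).
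\end{proof}

\begin{lem}\label{lem:tubes}
Under a critical coloring, every vertex lies in a blue tube and in a red tube.
\end{lem}

\begin{proof}
By symmetry we may consider a blue vertex $p$. It lies in the blue tube $\{p\}$. Since $p$ is not a pivot of $S$, some red root contains $p$. By Lemma \ref{lem:path}(1) there is $w\in W_{S-p}$ with $w\alpha_p$ red. Choose such a $w$ of minimal length $k$.

Let $\delta\in N(w)$. By minimality $t_\delta w\alpha_p$ is blue, while
\[
w\alpha_p=t_\delta w\alpha_p+\ip{\alpha_p}{w^{-1}\delta}\,\delta.
\]
The coefficient is nonnegative, because $w^{-1}\delta$ is a negative root not containing $p$. So $\delta$ is red. Thus all of $N(wp)=N(w)\sqcup\{w\alpha_p\}$ is red, that is, $x=pw^{-1}$ lies in $X$.

By Lemma \ref{lem:prefix}, a left descent $s\neq p$ of $x$ would be a right descent of $w$ that fixes $\alpha_p$, contradicting minimality. So $p$ is the only left descent of $x$, and every root of $N(x)$ contains $p$.

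Let $r_0\cdots r_k$ be a reduced word for $x$. Since $x\notin Y$, some inversion $r_0\cdots r_{j-1}\alpha_{r_j}$ of $x$ is red. By Lemma \ref{lem:path}(1) and the minimality of $k$, we have $j=k$, and $r_0\cdots r_k$ is a minimal word for this root. With Lemma \ref{lem:path}(2) we conclude that
\begin{equation}\label{eq:path}
p=r_0,r_1,\ldots,r_k\text{ is an induced path and }r_0\cdots r_{k-1}\alpha_{r_k}\text{ is red.}
\end{equation}
If this path is a proper subset of $S$, it is a red tube containing $p$.

Suppose instead that the path is all of $\Gamma$. The vertex $r_k$ is red, since $\alpha_{r_k}\in N(x^{-1})$. Apply (\ref{eq:path}) to $r_k$ with the colors exchanged. The resulting path must be $r_k,r_{k-1},\ldots,r_i$ for some $i$, and $r_k\cdots r_{i+1}\alpha_{r_i}$ is blue. But this root belongs to $N(x^{-1})$, so it is red, a contradiction.
\end{proof}

\subsection{Two vertices of the same color}

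Let $a\neq b$ be blue vertices and $J=S\setminus\{a,b\}$. For $\delta\in\Phi_J^+$, both $ab\delta-a\delta$ and $ab\delta-b\delta$ are nonnegative combinations of $\alpha_a$ and $\alpha_b$. Hence
\begin{equation}\label{eq:mono}
\text{if $a\delta$ or $b\delta$ is blue, then $ab\delta$ is blue.}
\end{equation}
The heart of the proof is the following partial converse.

\begin{lem}\label{lem:key}
Let $\theta$ be critical, let $a,b,J$ be as above, and suppose that
\[
D=\{\delta\in\Phi_J^+\mid ab\delta\text{ is blue}\}
\]
is finite. Let $\gamma\in\Phi_J^+$ have support adjacent to both $a$ and $b$. If $a\gamma$ and $b\gamma$ are red, then $ab\gamma$ is red.
\end{lem}

\begin{proof}
Suppose that $\gamma\in D$. Lemma \ref{lem:finite}, applied to the coloring $\theta\circ ab$ of $W_J$, gives $D=N(d)$ for some $d\in W_J$. All roots of $N(abd)=\{\alpha_a,a\alpha_b\}\sqcup abD$ are blue, so $abd\in Y$.

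By Proposition \ref{prop:if}, the pair $(X,Y)$ restricts to a splitting of every proper standard parabolic subgroup. Write $d=vy$ with $v\in X\cap W_J$ and $y\in Y\cap W_J$. The element $z=abv$ is a prefix of $abd$, so it lies in $Y$. We will show that it also lies in $X$.

We claim that $av\in X$. Factor $ad=x'y'$ in $W_{J\cup a}$, with $x'\in X$ and $y'\in Y$, and apply Lemma \ref{lem:prefix} to $x'$. In the first alternative $x'=av'$ and $d=v'y'$, where $v'\in X\cap W_J$ and $y'\in Y\cap W_J$. By uniqueness $v'=v$, as claimed.

In the second alternative there is a reduced product $d=x'd'$, every letter of $x'$ commutes with $a$, and $y'=ad'$. Let $\Psi$ be the set of roots not orthogonal to $\alpha_a$. Then $N(x')$ is disjoint from $\Psi$, and $x'\Psi=\Psi$. From $N(d)=N(x')\sqcup x'N(d')$ we get
\[
|N(d)\cap\Psi|=|N(d')\cap\Psi|.
\]
On the other hand $ad'\in Y$, so $a\delta$ is blue for every $\delta\in N(d')$. By (\ref{eq:mono}) this gives $N(d')\subseteq N(d)$, and since $a\gamma$ is red it gives $\gamma\notin N(d')$. But $\gamma\in N(d)\cap\Psi$, which contradicts the displayed equality. This proves the claim.

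The same argument gives $bv\in X$. Thus $v^{-1}\alpha_a$ and $v^{-1}\alpha_b$ are red, and so is every root of
\[
N(z^{-1})=N(v^{-1})\sqcup\{v^{-1}\alpha_b,\ v^{-1}\alpha_a+c_{ab}\,v^{-1}\alpha_b\}.
\]
Hence $e\neq z\in X\cap Y$, a contradiction.
\end{proof}

If only finitely many roots have a given color, then every tube of that color is spherical, by Proposition \ref{prop:standard}(5). We use this in both of the remaining steps.

\begin{lem}\label{lem:maximal}
Let $\theta$ be critical, and suppose that one of the two color classes of roots is finite. Then every maximal blue tube and every maximal red tube omits exactly one vertex of $S$.
\end{lem}

\begin{proof}
The hypothesis is symmetric in the colors, so suppose that $B$ is a maximal blue tube with $|S\setminus B|\geq2$. Let $b$ be a pivot of $B$, and let $\partial B$ be the set of vertices outside $B$ that are adjacent to $B$. By (T2) and maximality,
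\begin{equation}\label{eq:cover}
B\cup B'=S\quad\text{for every blue tube $B'$ that meets $\partial B$.}
\end{equation}

By Lemma \ref{lem:tubes} such a tube exists. Let $a$ be one of its pivots, and let $P$ be a shortest path inside it from $a$ to $\partial B$, ending at $r$. Then $P$ is an induced path, and it is a blue tube with pivot $a$. The set $P-r$ is connected or empty and avoids $\partial B$, so it is either contained in $B$ or disjoint from $B$. Since $B\cup P=S$ and $|S\setminus B|\geq2$, we must have $P=S\setminus B$ and $a\neq r$. Thus $a$ is a leaf of $\Gamma$, and $r$ is the only vertex of $P$ adjacent to $B$. By (\ref{eq:cover}),
\begin{equation}\label{eq:red}
\text{every tube containing $r$ but not $a$ is red.}
\end{equation}

By Lemma \ref{lem:tubes}, $a$ lies in a red tube. Let $R$ be a path in that tube from $a$ to one of its pivots $q$. Then $R$ is a red tube with pivot $q$. By (T1) we have $R\not\subseteq P$, so $R$ runs through all of $P$ and then stays in $B$. The tube $R\cap B$ contains $q$, so it is red, and hence it avoids $b$. Let $C$ be the component of $B-b$ that contains $R\cap B$.

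The sets $P-a$ and $C$ are disjoint and adjacent. Reflecting $\beta_C$ in $\beta_{P-a}$ therefore gives a root
\[
\gamma=\beta_C+c\,\beta_{P-a},\qquad c>0,
\]
whose support $(P-a)\cup C$ is adjacent to both $a$ and $b$. We determine three colors.
\begin{itemize}
\item The roots $a\beta_{P-a}$ and $b\beta_C$ have supports $P$ and $C\cup b$, so they are blue. By (\ref{eq:mono}) and linearity, $ab\gamma$ is blue.
\item The root $b\gamma$ is red, by (\ref{eq:red}).
\item The support of $a\gamma$ is the tube $P\cup C$. This is the union of the red tubes $R$ and $(P-a)\cup C$, so $a\gamma$ is red by (T2).
\end{itemize}
This contradicts Lemma \ref{lem:key}, provided that the set $D$ appearing there is finite. That is clear if there are finitely many blue roots. If there are finitely many red roots, then the red tube $S-a$ is spherical, so $\Phi_J$ itself is finite.
\end{proof}

\subsection{Completing the proof}

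\begin{proof}[Proof of Theorem \ref{thm:witness}]
The elements $z$ in the statement are the nonidentity elements of $X_{\theta_u}\cap Y_{\theta_u}$. If $u$ is separable there are none, by Proposition \ref{prop:if}.

Suppose that $u$ is not separable and that there are none. Restrict $\theta_u$ to a minimal nonempty connected subset without a pivot, and rename this subset $S$. We obtain a critical coloring with finitely many blue roots. Every blue tube is spherical, hence a tree. By Proposition \ref{prop:standard}(4),
\begin{equation}\label{eq:angle}
\ip{\beta}{\beta'}>-2\quad\text{for all blue roots }\beta,\beta'.
\end{equation}
Let $L$ be the set of vertices $l$ for which $S-l$ is a blue tube, and $L'$ the set of those for which $S-l$ is a red tube. These sets are disjoint, and by Lemmas \ref{lem:tubes} and \ref{lem:maximal} each has at least two elements. For each $l\in L\cup L'$ fix a pivot $p(l)$ of $S-l$.

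\smallskip
\emph{Case 1: $\Gamma$ is a tree.} Choose distinct $l_1,l_2\in L$ and distinct $m_1,m_2\in L'$. These are four leaves of $\Gamma$. The tube $S\setminus\{l_i,m_j\}$ cannot contain both $p(l_i)$ and $p(m_j)$, by (T1). So for each of the four pairs $(i,j)$, either $p(l_i)=m_j$ or $p(m_j)=l_i$. Each of the four chosen pivots accounts for at most one pair. After relabeling, it follows that
\[
p(l_1)=m_1,\qquad p(l_2)=m_2,\qquad p(m_2)=l_1,\qquad p(m_1)=l_2.
\]
Let $M$ be the tree obtained by deleting the four leaves, and let $\beta=\beta_M$. The roots $l_2m_1\beta$ and $l_1m_2\beta$ are blue, and the roots $l_1m_1\beta$ and $l_2m_2\beta$ are red. But the leaves are pairwise non-adjacent, so
\[
l_2m_1\beta+l_1m_2\beta=l_1m_1\beta+l_2m_2\beta.
\]
Applying $\theta$ gives a contradiction.

\smallskip
\emph{Case 2: $\Gamma$ contains a cycle.} For $l\in L$ the set $S-l$ is a tree, so $l$ lies on a cycle and has at least two neighbors. Hence $\ip{\beta_{S-l}}{\alpha_l}\leq-2$, and $l$ is red by (\ref{eq:angle}). In particular, none of the blue vertices $p(l)$ with $l\in L$ belongs to $L$.

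Choose distinct $l_1,l_2\in L$, put $J=S\setminus\{l_1,l_2\}$, and let $J_i$ be the component of $J$ containing $p(l_i)$. Make the choice so that $|J_1|$ is as large as possible. Because $S-l_1$ and $S-l_2$ are connected, every component of $J$ is adjacent to both $l_1$ and $l_2$. By (T1), the sets $J_1\cup l_2$ and $J_2\cup l_1$ are blue tubes.

If $J_1\neq J_2$, these tubes are disjoint and joined by at least two edges. Then $\ip{\beta_{J_1\cup l_2}}{\beta_{J_2\cup l_1}}\leq-2$, contradicting (\ref{eq:angle}). If $J_1=J_2\neq J$, then $J_1\cup\{l_1,l_2\}$ is a blue tube by (T2), so it lies in $S-l_3$ for some $l_3\in L$. The component of $S\setminus\{l_1,l_3\}$ containing $p(l_1)$ then contains $J_1\cup l_2$, contradicting our choice. Therefore $J$ is connected.

Since $J\cup l_1$ is a tree, $l_1$ has only one neighbor in $J$, so it is adjacent to $l_2$. Let $\gamma=\beta_J$. The roots $l_1\gamma$ and $l_2\gamma$ have supports $S-l_2$ and $S-l_1$, so they are blue. The vertices $l_1,l_2$ are red and $\Phi_J$ is finite, so Lemma \ref{lem:key} applies with the colors exchanged. It shows that $l_2l_1\gamma$ is blue.

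Put $\beta=l_1\gamma$. All of its coefficients on $S-l_2$ are at least $1$, and $l_2$ has at least two neighbors, so $c=-\ip{\beta}{\alpha_{l_2}}\geq2$. The blue roots $\beta$ and $l_2\beta=\beta+c\alpha_{l_2}$ then satisfy
\[
\ip{\beta}{l_2\beta}=2-c^2\leq-2.
\]
This contradicts (\ref{eq:angle}) and completes the proof.
\end{proof}

\end{document}
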